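\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\GEM}{GEM}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{\textbf{The conformal dimension of stable trees and looptrees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $\alpha\in(1,2)$ the $\alpha$-stable tree and the $\alpha$-stable looptree have \emph{conformal dimension} one, and that this dimension is not attained. For the Brownian tree, the value one is a recent theorem of Miller and Tian. The answer changes when the loops are stretched. If a branchpoint of width $\Delta$ becomes a circle of length $\Delta^\gamma$, with $\alpha-1<\gamma<1$, then the conformal dimension is $1/\gamma$, strictly between the topological and Hausdorff dimensions. We also determine the conformal dimension of every conservative fragmentation tree with bounded degrees. Our deformations of the metric are explicit: we blow up the branchpoints along a path and use a negative power of the maximal function of the resulting length measure.
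\end{abstract}

\section{Introduction}

In this paper we study how far the dimension of a random tree-like space can be lowered by a quasisymmetric change of metric. The \emph{conformal dimension} $\dim_C X$ of a metric space $X$ is the infimum of the Hausdorff dimensions of its quasisymmetric images. It is \emph{attained} if the infimum is a minimum. Miller and Tian \cite{MTtree} proved that the Brownian tree has conformal dimension one. We answer the same question for the other stable trees and for the stable looptrees.

The $\alpha$-stable tree $\cT_\alpha$, $\alpha\in(1,2)$, has Hausdorff dimension $\alpha/(\alpha-1)$ \cite{DLG}. It presents a difficulty that is absent from the Brownian case. Its branchpoints have infinite degree, and the number of branches of height at least $r$ at such a point grows like $r^{-1/(\alpha-1)}$. A quasisymmetric map must keep branches of equal height at comparable sizes, so they cannot be contracted one by one.

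To overcome this we borrow the main idea of S\'enizergues, Stef\'ansson and Stufler \cite{SSS}. They replace each branchpoint of width $\Delta$ by a \emph{decoration} of size $\Delta^\gamma$. As soon as $\gamma>\alpha-1$, these sizes are summable along a path, and the resulting \emph{decorated stable tree} is a self-similar gluing of decorated paths along the Ulam tree. We use such a blow-up as an auxiliary device. It gives a finite measure on each path, and we contract the original metric wherever the maximal function of this measure is large. The weak type $(1,1)$ inequality makes the contraction quasisymmetric, whatever the configuration of branchpoints. Our main results are the following.

\begin{itemize}
\item \emph{Stable trees and looptrees:} Almost surely, both have conformal dimension $1$, and it is not attained. See Theorems~\ref{th:stable} and~\ref{th:dec}.
\item \emph{Decorated stable trees:} If the decorations are circles and $\gamma\in(\alpha-1,1]$, the conformal dimension is $1/\gamma$ and is not attained. The Hausdorff dimension of this space is $\alpha/\gamma$. For general geodesic decorations we prove an upper bound. See Theorem~\ref{th:dec}.
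\item \emph{Fragmentation trees:} A conservative fragmentation tree with index $-a$, dislocation measure $\nu$ and bounded degrees has a quasisymmetric image of dimension at most $q$, where $q>1$, if and only if $\int(1-s_1)^{aq}\nu(d\bs)<\infty$. See Theorem~\ref{th:frag}.
\end{itemize}

\begin{remark}
The following heuristic, which is not used in the proofs, explains these values. Suppose that a unit segment carries $r^{-q}$ subtrees of size $r$, evenly spread. Cut it into pieces of length $r$. The diameters of the images of the pieces add up to at least a constant. By convexity, the $p$-th powers of the sizes of the images of the subtrees add up to at least a constant times $r^{p-q}$. This suggests $\dim_C\ge q$.

A path in $\cT_\alpha$ carries about $r^{-1/(\alpha-1)}$ subtrees of size $r$. However, most of them hang from a sparse set of points, near which the metric can be contracted. Turning the branchpoints into circles spreads the subtrees out, and the obstruction becomes real.
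\end{remark}

\subsection{Relations to other work}

Conformal dimension was introduced by Pansu \cite{Pansu}; see \cite{MackayTyson} for an account. Kinneberg \cite{Kinneberg} showed that doubling trees of bounded turning have conformal dimension one, and Bonk and Meyer \cite{BM} showed that geodesic metrics suffice for this. Bishop and Tyson \cite{BTantenna} and Azzam \cite{Azzam} proved that uniform branching prevents the value one from being attained. These results rely on uniformity over scales and locations, which fails for our spaces. Already the Brownian tree embeds quasisymmetrically in no doubling space \cite{Troscheit}.

Among random spaces, the graph of Brownian motion has conformal dimension $3/2$, equal to its Hausdorff dimension \cite{BHL}. The Brownian sphere \cite{MTsphere} and the Brownian tree \cite{MTtree} have conformal dimension equal to their topological dimension. The last of these is the closest predecessor of this paper. Our argument also gives the value one for $\alpha=2$, which is their theorem. We are not aware of an earlier result on the conformal dimension of stable trees with $\alpha<2$, or of the looptrees of Curien and Kortchemski \cite{CK}.

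Several ingredients are classical. Deforming a metric by a weight goes back to David and Semmes \cite{DS}, and weights that are powers of maximal functions to Coifman and Rochberg \cite{CR}. Our lower bound is a length--area argument followed by the mass distribution principle, in the spirit of \cite{Pansu,BTminimal}. Recursive gluings of the kind used here were developed in \cite{RW,Sen}.

\subsection{Outline}

Section~\ref{s:prelim} sets up the gluings. In Section~\ref{s:construction} we construct the new metric and prove, deterministically, that it is quasisymmetric to the old one. Section~\ref{s:dim} gives conditions on a random gluing that imply upper and lower bounds on its conformal dimension. They are verified for our examples in Section~\ref{s:app}. The Appendix contains the proof of a lemma on maximal functions.

\subsection*{Notation}

We write $\log^+=\max(\log,0)$, and $f\asymp g$ when $f/g$ is bounded away from $0$ and $\infty$. The following symbols are used throughout.
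\begin{center}
\begin{tabular}{ll}
$\dim_H$, $\dim_C$ & Hausdorff and conformal dimension.\\
$\mathbb U$ & the Ulam tree of finite words of positive integers.\\
$v\prec u$ & $v$ is a strict ancestor of $u$.\\
$|u|$ & the length of a word $u$.\\
$|B|$ & the largest distance to the root in a rooted space $B$.
\end{tabular}
\end{center}

\section{Preliminaries}\label{s:prelim}

\subsection{Quasisymmetric maps}

Let $\eta$ be a homeomorphism of $[0,\infty)$. A homeomorphism $f:(X,d)\to(X',d')$ is \emph{$\eta$-quasisymmetric} if
\[
\frac{d'(f(x),f(y))}{d'(f(x),f(z))}\le\eta\left(\frac{d(x,y)}{d(x,z)}\right)\qquad\text{whenever }x\ne z.
\]
For such a map and bounded sets $F\subset F'$ with $\diam F>0$, we have \cite[Proposition~10.8]{Heinonen}
\begin{equation}\label{eq:qs}
\diam f(F)\ge\frac{\diam f(F')}{2\eta(\diam F'/\diam F)}.
\end{equation}
An arc has Hausdorff dimension at least one, so $\dim_CX\ge1$ whenever $X$ contains an arc.

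\subsection{Gluing along the Ulam tree}

A \emph{block} is a compact geodesic space $B$ with a root $o$, an infinite sequence of \emph{gluing points} $z_i\in B\setminus\{o\}$, not necessarily distinct, and \emph{ratios} $h_i>0$. We put $b_i=d(o,z_i)$. A block is a \emph{segment} if it is an interval rooted at an endpoint.

Given blocks indexed by $u\in\mathbb U$, with ratios $h_{u,i}$, set $\ell_\varnothing=1$ and $\ell_{ui}=\ell_uh_{u,i}$. Let $B_u$ be the block with index $u$, with its distances multiplied by $\ell_u$, and let $o_u$ be its root. Identify $o_{ui}$ with the $i$-th gluing point of $B_u$. Let $(X,d)$ be the completion of the resulting space, and $X_u$ the closure of the union of the $B_v$ with $v\succeq u$. We call $X$ a \emph{gluing} if it is compact and $\sup_{|u|=n}\diam X_u\to0$. Then $X$ is geodesic, $X_u=B_u\cup\bigcup_iX_{ui}$, and any path leaving $X_u$ passes through $o_u$.

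For $x\in X_u$, let $x_u$ be the point of $B_u$ closest to $x$, and put
\[
t_u(x)=d(o_u,x_u),\qquad s_u(x)=d(x_u,x).
\]
For $x\notin X_u$ put $t_u(x)=s_u(x)=0$. Both functions are $1$-Lipschitz on $X$. The words $u$ with $t_u(x)>0$ form a line of descent, the \emph{itinerary} of $x$. If $v\prec u$ belong to it, then
\begin{equation}\label{eq:itin}
s_v(x)\ge t_u(x)+s_u(x).
\end{equation}

\begin{lemma}\label{l:geom}
For all $x\in X$, $r>0$ and $K\ge1$,
\[
\sum_{u:\ s_u(x)+r\le Kt_u(x)}\frac{r}{s_u(x)+r}\le K+1.
\]
\end{lemma}
\begin{proof}
If $v\prec u$ both appear in the sum, then $s_v(x)+r\ge(1+1/K)(s_u(x)+r)$ by \eqref{eq:itin}. Every term is at most $1$, so the sum is bounded by a geometric series with ratio $K/(K+1)$.
\end{proof}

\section{Construction of the metric}\label{s:construction}

Fix parameters $\kappa,\theta\ge0$ and $L\ge1$. In this section all constants depend only on these. Call a measure $m$ on $(0,\infty)$ \emph{admissible} if $m((0,t])\le t/2$ for all $t$. For such a measure and $t,s\ge0$ define
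\[
M(t,s)=\sup_{r>s}\frac{m([t-r,t+r])}{r},\qquad
\Phi(t,s)=\kappa\log^+M(t,s)+\theta\min\left\{1,\left(\frac{2Lt}{s}-1\right)^+\right\}.
\]
The last term is read as $\theta$ if $s=0<t$, and as $0$ if $t=0$. The following lemma is proved in the Appendix.

\begin{lemma}\label{l:phi}
The function $\Phi$ is non-increasing in $s$ and vanishes when $s\ge2Lt$. Moreover, for all $T,r>0$:
\begin{enumerate}[(i)]
\item $|\Phi(t,s)-\Phi(t',s')|\le C(|t-t'|+|s-s'|)/\min(s,s')$ whenever $s,s'>0$;
\item $\int_I(\Phi(T,s)-\Phi(T,s+r))\,ds\le C\min(T,r)$ for every interval $I\subset[0,\infty)$ of length at most $r$;
\item $\int_I(\Phi(t,0)-\Phi(t,r))\,dt\le C\min(T,r)$ for every interval $I\subset[0,T]$ of length at most $r$.
\end{enumerate}
\end{lemma}

Let $X$ be a gluing. Choose an admissible measure $m_u$ for each word $u$, and let $\Phi_u$ be the corresponding function. Put
\[
U(x)=\sum_u\Phi_u(t_u(x),s_u(x)),\qquad \rho=e^{-U},\qquad d_\rho(x,y)=\inf_\Gamma\int_\Gamma\rho,
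\]
where the infimum is over rectifiable curves from $x$ to $y$. Thus $\rho$ is a Borel function with values in $[0,1]$. We also need a version of $U$ that ignores scales below $r$:
\[
U^r(x)=\sum_u\Phi_u(t_u(x),s_u(x)+r).
\]
For $r>0$ this is a finite sum. It is non-increasing in $r$ and bounded by $U(x)$.

\begin{proposition}\label{p:qs}
Suppose that all blocks are segments, or that $\kappa=0$. Then $d_\rho$ is a metric with $d_\rho\le d$, and the identity $(X,d)\to(X,d_\rho)$ is quasisymmetric.
\end{proposition}

\begin{proof}
We will show that
\begin{equation}\label{eq:main}
d_\rho(x,y)\asymp r\,e^{-U^r(x)},\qquad\text{where }r=d(x,y)>0.
\end{equation}

\emph{Step 1, oscillation at scale $r$:} We claim that
\begin{equation}\label{eq:osc}
|U^r(x)-U^{r'}(y)|\le C\qquad\text{whenever }d(x,y)\le r\le r'\le2r.
\end{equation}
A word $u$ contributes to the difference only if $s_u+r\le2Lt_u$ at $x$ or at $y$. By Lemma~\ref{l:phi}(i), its contribution is at most $Cr/(\min(s_u(x),s_u(y))+r)$. The numbers $s_u(x)+r$ and $s_u(y)+r$ are within a factor $2$ of each other. Hence \eqref{eq:osc} follows from Lemma~\ref{l:geom}, applied at $x$ and at $y$.

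Integrating $\rho\le e^{-U^r}$ along a geodesic now gives the upper bound in \eqref{eq:main}.

\medskip
\emph{Step 2, small scales contribute little along a geodesic from the root:} Let $J$ be a piece, of length at most $r$, of a geodesic issued from the root. We claim that
\begin{equation}\label{eq:avg}
\int_J(U-U^r)\le Cr.
\end{equation}
Let $y$ be the endpoint of $J$ farthest from the root, and put $T_u=t_u(y)$ and $S_u=s_u(y)$. Write $U-U^r=\sum_uD_u$, where $D_u=\Phi_u(t_u,s_u)-\Phi_u(t_u,s_u+r)$. Only words in the itinerary of $y$ contribute on $J$.

Suppose that $S_u\ge2r$. On $J$ we then have $t_u=T_u$ and $s_u\ge(S_u+r)/3$. By Lemma~\ref{l:phi}, $D_u\le Cr/(S_u+r)$ on $J$, and $D_u$ vanishes there unless $S_u+r\le6LT_u$. By Lemma~\ref{l:geom}, these words contribute at most $C$ at each point of $J$.

Suppose that $S_u<2r$. Before $J$ enters $B_u$, we have $D_u=0$. While $J$ is in $B_u$, we have $s_u=0$, and $t_u$ moves at unit speed within $[0,T_u]$. Afterwards $t_u=T_u$, and $s_u$ moves at unit speed. So Lemma~\ref{l:phi}(ii) and (iii) give $\int_JD_u\le C\min(T_u,r)$. The first word with $S_u<2r$ has $\min(T_u,r)\le r$, and the values $T_u$ of all later words add up to less than $2r$. This proves \eqref{eq:avg}.

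\medskip
\emph{Step 3, the lower bound:} Every rectifiable curve contains an arc with the same endpoints, so it suffices to bound $\int_\Gamma\rho$ for an arc $\Gamma$ from $x$ to $y$. Let $u$ be the longest word with $x,y\in X_u$. Then
\[
r=s_u(x)+d(x_u,y_u)+s_u(y).
\]
The arc passes through $x_u$ and $y_u$, and stays in $B_u$ between them. One of the three terms is at least $r/3$.

$\bullet$ Case 1: $s_u(y)\ge r/3$. (By \eqref{eq:osc}, the case $s_u(x)\ge r/3$ is symmetric.) Let $J$ be a geodesic from $y_u$ to $y$. For each $v\succ u$ in the itinerary of $y$, the arc crosses $B_v$ from $o_v$ to $y_v$. On $B_v\setminus\{o_v\}$, the weight $\rho$ is a function of $t_v$ alone. Since $t_v$ is $1$-Lipschitz, we get $\int_\Gamma\rho\ge\int_J\rho$. By \eqref{eq:osc} and \eqref{eq:avg}, the average of $U$ over $J$ is at most $U^r(x)+C$. Jensen's inequality gives $\int_J\rho\ge cr\,e^{-U^r(x)}$.

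$\bullet$ Case 2: $d(x_u,y_u)\ge r/3$ and $B_u$ is a segment. Then $\Gamma$ contains $J=[x_u,y_u]$, which is part of a geodesic from the root. We conclude as in Case~1.

$\bullet$ Case 3: $d(x_u,y_u)\ge r/3$ and $\kappa=0$. Put $r'=r/12$. One of $x_u,y_u$ is at distance at least $2r'$ from $o_u$. Next to that point, $\Gamma$ has a piece of length $r'$ in $B_u$ on which $t_u\ge r'$. Let $z$ belong to this piece. The word $u$ contributes at most $\theta$ to $U(z)-U^{r'}(z)$. An ancestor $v\prec u$ has $s_v(z)\ge r'$. It therefore contributes at most $Cr'/(s_v(z)+r')$, and nothing unless $s_v(z)+r'\le4Lt_v(z)$. By Lemma~\ref{l:geom}, $U(z)\le U^{r'}(z)+C$. A bounded number of applications of \eqref{eq:osc} gives $U(z)\le U^r(x)+C$, which completes the proof of \eqref{eq:main}.

\medskip
\emph{Step 4, conclusion:} By \eqref{eq:main}, $d_\rho$ is a metric. Since $d_\rho\le d$ and $X$ is compact, the identity is a homeomorphism. By \eqref{eq:osc}, $0\le U^r(x)-U^{2r}(x)\le C$. Together with \eqref{eq:main}, this shows that the identity is $\eta$-quasisymmetric with $\eta(t)=C\max(t,t^C)$.
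\end{proof}

\section{Bounds on the conformal dimension}\label{s:dim}

From now on $X$ is a \emph{self-similar gluing}, meaning that its blocks are independent copies of a random block $(B,o,(z_i),(h_i))$. A block may carry additional random variables, which are copied with it. The space $X_u$ is a copy of $X$ scaled by $\ell_u$, and this copy is independent of the blocks of the ancestors of $u$.

\subsection{Conditions on the blocks}

\subsubsection*{Conditions for the upper bound}
These involve exponents $p>0$, $\kappa\ge0$ and $P\ge(1+\kappa)p$, and a constant $d_0$.
\begin{enumerate}[\quad U1)]
\item (\emph{Contraction}). We have $\E[\sum_ih_i^P]<1$ and $\E[|X|^P]<\infty$.
\item (\emph{Blow-up of the gluing points}). If $\kappa>0$, the block is a segment and carries a probability measure $\pi$ on $(0,\infty)$ such that $\pi_i:=\pi(\{b_i\})>0$ for all $i$. If $\kappa=0$, put $\pi_i=1$. In both cases, all moments of
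\[
S=\sum_ih_i^p\,(h_i/\pi_i)^{\kappa p}
\]
are finite.
\item (\emph{Dimension of a block}). Almost surely $\dim_HB\le d_0$.
\end{enumerate}

\subsubsection*{Conditions for the lower bound}
These involve an exponent $q\ge1$ and a measure $\Pi$ on $(0,1)$ with $\Pi([h,1))<\infty$ for all $h>0$.
\begin{enumerate}[\quad L1)]
\item (\emph{Evenly spread gluing points}). The block carries a Poisson process on $[0,1]\times(0,1)$ with intensity $dx\,\Pi(dh)$. There are a constant $A\ge1$ and an event $E$ of positive probability, depending only on the block, on which the following holds. There is an $A$-bi-Lipschitz curve $\sigma:[0,1]\to B$ with $1/A\le d(o,\sigma(x))\le A$ for all $x$, and the atoms $(x,h)$ correspond injectively to indices $i$ with $z_i=\sigma(x)$ and $h/A\le h_i\le Ah$.
\item (\emph{Many small copies}). Either $q>1$ and $\int h^q\,\Pi(dh)=\infty$, or $q=1$ and $\Pi([h,1))\asymp1/h$ as $h\to0$.
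\end{enumerate}

\subsection{The upper bound}

\begin{theorem}\label{th:upper}
Under conditions U, almost surely $X$ has a quasisymmetric image of Hausdorff dimension at most $\max(p,d_0)$.
\end{theorem}

\begin{proof}
\emph{Step 1, choice of the measures:} Let $m(dt)=\frac t2\pi(dt)$ if $\kappa>0$, and $m=0$ otherwise. This measure is admissible. Let $m_u$ be the copy of $m$ carried by the block with index $u$, with positions and masses multiplied by $\ell_u$. Then $\Phi_u(\ell_u\,\cdot,\ell_u\,\cdot)$ is the corresponding copy of $\Phi$. Proposition~\ref{p:qs} applies for any $L$ and $\theta$, which we choose below.

If $\kappa>0$, then $M(b_i,s)\ge b_i\pi_i/(2s)$. So in all cases, for $s>0$,
\begin{equation}\label{eq:gain}
e^{-\Phi(b_i,s)}\le\left(\frac{2s}{b_i\pi_i}\right)^\kappa\cdot
\begin{cases}e^{-\theta}&\text{if }s\le Lb_i,\\1&\text{otherwise.}\end{cases}
\end{equation}

\emph{Step 2, one generation:} Put $\beta=P/p-1-\kappa\ge0$ and $\psi(y)=y^\kappa(1+y)^\beta$. Define
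\[
g_i=\sup_{s>0}\frac{\psi(b_i+s)\,e^{-\Phi(b_i,s)}}{\psi(s/h_i)}.
\]
We claim that $L$ and $\theta$ can be chosen so that
\begin{equation}\label{eq:contract}
\lambda:=\E\Big[\sum_i(h_ig_i)^p\Big]<1.
\end{equation}
For $s\le Lb_i$, use \eqref{eq:gain} and $\psi(s/h_i)\ge(s/h_i)^\kappa$. The ratio defining $g_i$ is then at most
\[
g_i'=e^{-\theta}\,2^\kappa(1+L)^{\kappa+\beta}(h_i/\pi_i)^\kappa(1+b_i)^\beta.
\]
For $s>Lb_i$, use $\Phi\ge0$ and $b_i+s\le(1+1/L)s$. The ratio is then at most
\[
g_i''=(1+1/L)^{\kappa+\beta}\,h_i^\kappa\left(h_i\max\Big\{1,\frac{1+Lb_i}{h_i+Lb_i}\Big\}\right)^\beta.
\]
The expression in large parentheses is at most $\max(1,h_i)$. It tends to $h_i$ as $L\to\infty$, because $b_i>0$. Hence $(h_ig_i'')^p$ tends to $h_i^P$ and is bounded by $2^P(h_i^{(1+\kappa)p}+h_i^P)$. The sum of these bounds is integrable by U1 and U2. By dominated convergence and U1, we may fix $L$ such that $\E[\sum_i(h_ig_i'')^p]<1$.

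Next,
\[
\E\Big[\sum_i(h_ig_i')^p\Big]\le C_L\,e^{-\theta p}\,\E\big[S\,(1+|B|)^{\beta p}\big].
\]
The last expectation is finite by H\"older's inequality, since $\beta p<P$ and $|B|\le|X|$. Taking $\theta$ large gives \eqref{eq:contract}.

\medskip
\emph{Step 3, iteration:} Let $\rho_u=\exp(-\sum_{v\prec u}\Phi_v(t_v,s_v))$, so that $\rho\le\rho_u$. We claim that for $|u|\ge1$,
\begin{equation}\label{eq:profile}
\rho_u(x)\le c_u\,\psi\big(d(o_u,x)/\ell_u\big)\qquad\text{for }x\in X_u\setminus\{o_u\}.
\end{equation}
For $|u|=1$, this holds by \eqref{eq:gain} with a finite $c_u$ that depends only on the first block. If it holds for $u$, then by the definition of $g_i$ it holds for $ui$ with $c_{ui}=c_ug_{u,i}$. Here $g_{u,i}$ is the copy of $g_i$ computed in the block with index $u$.

Put $R_u=|X_u|/\ell_u$. Integrating \eqref{eq:profile} along geodesics from $o_u$ shows that the $d_\rho$-diameter of $X_u$ is at most $2c_u\ell_uR_u\psi(R_u)$. The variable $R_u$ is independent of $c_u\ell_u$, and $\E[(R_u\psi(R_u))^p]\le\E[(1+|X|)^P]<\infty$. Thus for each word $i$ of length one, conditionally on the first block,
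\[
\E\Big[\sum_{u\succeq i,\ |u|=n}(\diam_{d_\rho}X_u)^p\Big]\le C\,(c_i\ell_i)^p\lambda^{n-1}.
\]
By \eqref{eq:contract}, the sum on the left tends to $0$ almost surely. For every $n$, the sets $X_u$ with $|u|=n$ cover $X\setminus\bigcup_vB_v$. So this set has $d_\rho$-dimension at most $p$. Finally, the countably many blocks have $d_\rho$-dimension at most $d_0$, since $d_\rho\le d$.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{th:lower}
Under conditions L, almost surely every quasisymmetric image of $X$ has Hausdorff dimension strictly larger than $q$.
\end{theorem}

\begin{proof}
Let $N\ge2$ be an integer, and let $\cD_j$ be the set of closed $N$-adic subintervals of $[0,1]$ of length $N^{-j}$. An atom $(x,h)$ \emph{belongs to} $I\in\cD_j$ if $x\in I$ and $N^{-j-1}\le h<N^{-j}$. Retain each atom independently with probability $p_0=\P(E)/2$, and let $n(I)$ count the retained atoms that belong to $I$. These are independent Poisson variables, with mean
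\[
n_j=p_0N^{-j}\,\Pi([N^{-j-1},N^{-j}))\qquad\text{for }I\in\cD_j.
\]
If $q>1$, take $N=2$. If $q=1$, then L2 gives $n_j\ge p_0(cN-C)$ for large $j$, and we take $N$ such that $e^{-n_j}\le1/(2N)$ for all large $j$. Fix $j_0$ such that $AN^{-j_0}\le1/2$ and, when $q=1$, such that the last bound holds for all $j\ge j_0$.

\medskip
\emph{Step 1, a length--area estimate:} Call a function $\omega\ge0$ on $N$-adic intervals a \emph{gauge} if its sum over every finite cover of $[0,1]$ by such intervals is at least $1$. Put
\[
W_J=\inf_\omega\ \sum_{j=j_0}^J\ \sum_{I\in\cD_j}n(I)\,\omega(I)^q,
\]
the infimum being over gauges. We claim that $W_J\to\infty$ almost surely.

Suppose that $q>1$. By the Borel--Cantelli lemma, for all large $j$ with $n_j\ge j^2$, every $I\in\cD_j$ has $n(I)\ge n_j/2$. By convexity, such a generation contributes at least $\frac12n_jN^{-j(q-1)}$, for any gauge. The sum of these numbers over all $j$ diverges by L2, while the sum over those $j$ with $n_j<j^2$ converges. This proves the claim.

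Suppose that $q=1$. Fix $j\ge j_0$. The expected number of nested sequences $I_j\supset\dots\supset I_{j+k}$, with $I_l\in\cD_l$ and $n(I_l)=0$ for all $l$, is at most $N^{j+k}(2N)^{-k}$. This tends to $0$ as $k\to\infty$. So almost surely $[0,1]$ has a finite cover by intervals of generation at least $j$ with $n(I)\ge1$. Repeating this produces infinitely many covers that have no interval in common. Each contributes at least $1$, for any gauge.

\medskip
\emph{Step 2, good words:} Fix an integer $K$, and choose $J$ such that $\P(W_J\ge K)\ge1-p_0$. Every word is $0$-good. A word is $(k+1)$-good if $E$ holds for its block, and $W_J\ge K$ when $n(I)$ counts only the atoms that correspond to $k$-good children. These events decrease with $k$.

The children are $k$-good independently of each other and of the block, and $W_J$ is non-decreasing in the numbers $n(I)$. So if a word is $k$-good with probability at least $p_0$, it is $(k+1)$-good with probability at least $\P(E)-p_0=p_0$. Hence, with probability at least $p_0$, a word is \emph{good}, meaning $k$-good for all $k$.

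Only finitely many atoms are involved in $W_J$. A good word therefore satisfies $W_J\ge K$ when only good children are counted. We call these good children \emph{selected}. The words of length one are good independently of each other. So almost surely, for every $K$, a good word exists. The rest of the proof is deterministic.

\medskip
\emph{Step 3, sizes of the images:} Let $f$ be an $\eta$-quasisymmetric map on $X$. Put $c_\eta=1/(2\eta(2A^3N))$, choose $K\ge2c_\eta^{-q}$, and let $u_0$ be a good word for this $K$. We consider only $u_0$ and its descendants through selected children. For such a word $u$, let $\sigma_u$ be the curve in $B_u$ given by L1, let $\Gamma_u$ be its image, and put $\delta_u=\diam f(\Gamma_u)$.

Let $v$ be a selected child of $u$ whose atom belongs to $I\in\cD_j$. Then $o_v\in\sigma_u(I)$ and $\diam\sigma_u(I)\le A\ell_uN^{-j}\le A^2N\ell_v$. Hence $\diam(\sigma_u(I)\cup\Gamma_v)\le2A^3N\diam\Gamma_v$, and \eqref{eq:qs} gives $\delta_v\ge c_\eta\diam f(\sigma_u(I))$. Since $f(\Gamma_u)$ is connected, $I\mapsto\diam f(\sigma_u(I))/\delta_u$ is a gauge. Summing over the selected children,
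\[
\sum_v\delta_v^q\ge c_\eta^qK\delta_u^q\ge2\delta_u^q.
\]
We also have $\ell_v/\ell_u\ge N^{-J-1}/A$. So \eqref{eq:qs} gives $\delta_v\ge c\,\delta_u$, with $c>0$ independent of $u$ and $v$. Consequently there is $p>q$ such that, for all $u$,
\begin{equation}\label{eq:super}
\sum_v\delta_v^p\ge\delta_u^p.
\end{equation}

\emph{Step 4, mass distribution:} Let $Z_u$ be the set of limits of the roots along infinite lines of selected descent through $u$. A selected child $v$ has $\ell_v\le\ell_u/2$. So the points of $Z_u$ lie at distance between $\ell_u/A$ and $2A\ell_u$ from $o_u$. In particular, the sets $Z_v$ of distinct selected children of $u$ are at mutual distance at least $c'\ell_u$, where $c'=N^{-J-1}/A^2$.

Define a probability measure $\mu$ on $Z_{u_0}$ by sharing the mass of $Z_u$ among the sets $Z_v$ in proportion to $\delta_v^p$. By \eqref{eq:super}, $\mu(Z_u)\le(\delta_u/\delta_{u_0})^p$. In particular $\mu$ has no atoms.

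Let $F\subset Z_{u_0}$ be a Borel set with at least two points, and let $u$ be the longest word with $F\subset Z_u$. Then $\diam F\ge c'\ell_u$ and $\diam(F\cup\Gamma_u)\le4A\ell_u$. By \eqref{eq:qs}, $\diam f(F)\ge c''\delta_u$ for a constant $c''>0$. Therefore $\mu(F)\le C(\diam f(F))^p$. The mass distribution principle gives $\dim_Hf(X)\ge p>q$.
\end{proof}

\section{Applications}\label{s:app}

\subsection{Fragmentation trees}

Let $a>0$. Let $\nu$ be a non-zero measure on sequences $\bs=(s_1\ge s_2\ge\dots\ge0)$ with $\sum_js_j=1$ and $s_1<1$, such that $\int(1-s_1)\nu(d\bs)<\infty$. Haas and Miermont \cite{HM} constructed the compact real tree $\cT_{a,\nu}$ that encodes the self-similar fragmentation with index $-a$, dislocation measure $\nu$ and no erosion. Its height has an exponential tail \cite{Haas}.

We recall its spinal decomposition \cite{Bertoin,HPW}. Put $\nu^*(d\bs,\{k\})=s_k\,\nu(d\bs)$, and consider a Poisson process of triples $(t,\bs,k)$ with intensity $dt\otimes\nu^*$, $t>0$. Let $Y_t$ be the product of the numbers $s_k$ over the atoms up to time $t$. The path from the root to a leaf sampled from the mass measure has length $\int_0^\infty Y_t^a\,dt$. An atom $(t,\bs,k)$ gives a branchpoint of this path at distance $\int_0^tY_{t'}^a\,dt'$ from the root. There, for each $j\ne k$ with $s_j>0$, an independent copy of $\cT_{a,\nu}$ is grafted, with distances multiplied by $(Y_{t-}s_j)^a$.

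The ratios satisfy $h_i<1$ and $\sum_ih_i^{1/a}\le1$, so U1 holds for every $P>1/a$. In particular $\E[\sum_{|u|=n}(\diam X_u)^P]\to0$. Iterating the decomposition therefore presents $\cT_{a,\nu}$ as a self-similar gluing of segments, and U3 holds with $d_0=1$. Define
\[
a_\nu=\inf\Big\{q>0:\int(1-s_1)^q\,\nu(d\bs)<\infty\Big\}\in[0,1].
\]

\begin{theorem}\label{th:frag}
\begin{enumerate}[(i)]
\item If $a_\nu\le a$, then almost surely $\dim_C\cT_{a,\nu}=1$.
\item Suppose that $\nu(s_{K+1}>0)=0$ for some $K$, and let $q>1$. If $\int(1-s_1)^{aq}\nu(d\bs)$ is finite, then almost surely $\cT_{a,\nu}$ has a quasisymmetric image of Hausdorff dimension at most $q$. Otherwise it almost surely has none. In particular,
\[
\dim_C\cT_{a,\nu}=\max(1,a_\nu/a).
\]
If $a_\nu>a$, this value is attained if and only if $\int(1-s_1)^{a_\nu}\nu(d\bs)<\infty$.
\end{enumerate}
\end{theorem}

Part (i) covers the scaling limits of Markov branching trees in \cite{HMPW}, for which $a_\nu=a$. In part (ii) the Hausdorff dimension is $\max(1,1/a)$ by \cite{HM}. So for any $1\le q\le D<\infty$, there is a binary fragmentation tree with conformal dimension $q$ and Hausdorff dimension $D$.

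For an atom $(t,\bs,k)$, let $Q_t=Y_{t-}(1-s_k)$ be the total mass grafted at the corresponding branchpoint. Put $\Sigma_q=\sum_tQ_t^q$.

\begin{lemma}\label{l:moments}
If $q>0$ and $\int(1-s_1)^q\nu(d\bs)<\infty$, then all moments of $\Sigma_q$ are finite.
\end{lemma}
\begin{proof}
The compensation formula gives $\E[\Sigma_q]=\int_0^\infty\E[Y_t^q]\,dt\cdot\int(1-s_k)^q\,d\nu^*$. The first factor is finite because $-\log Y$ is a non-zero subordinator. The second is finite because
\begin{equation}\label{eq:compare}
(1-s_1)^q\le\sum_ks_k(1-s_k)^q\le(1-s_1)^q+(1-s_1).
\end{equation}
Each term of $\Sigma_q$ is at most $1$. Conditionally on the past, the sum of the terms after a stopping time is stochastically dominated by $\Sigma_q$. Stopping when the partial sum first exceeds $y$, and using Markov's inequality, we get $\P(\Sigma_q>y+1+2\E[\Sigma_q])\le\frac12\P(\Sigma_q>y)$. So $\Sigma_q$ has an exponential tail.
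\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:frag}]
(i) Fix $p>1$, put $\kappa=1/a$, and choose $\epsilon>0$ with $p(1-\epsilon\kappa)>1$. Let $\pi$ give mass $Q_t^{a(1+\epsilon)}/\Sigma_{a(1+\epsilon)}$ to the branchpoint of the atom at time $t$. Since $ap(1+\kappa)\ge1$, the sum of $h_i^{p(1+\kappa)}$ over the subtrees grafted there is at most $Q_t^{ap(1+\kappa)}$. Hence
\[
S\le\big(\Sigma_{a(1+\epsilon)}\big)^{\kappa p}\;\Sigma_{ap(1-\epsilon\kappa)}.
\]
Both indices exceed $a\ge a_\nu$, so U2 holds by Lemma~\ref{l:moments}. Theorem~\ref{th:upper} gives $\dim_C\cT_{a,\nu}\le p$, and we let $p\downarrow1$.

(ii) If the integral is finite, take $\kappa=0$ and $p=q$. Then $S\le K\Sigma_{aq}$, and we conclude by Lemma~\ref{l:moments} and Theorem~\ref{th:upper}.

For the converse, we first check L1 for an arbitrary $\nu$. Send each atom $(t,\bs,k)$ with $t\in[1,2]$ to $(t-1,\max_{j\ne k}s_j^a)$. This gives a Poisson process with intensity $dx\,\Pi(dh)$, where
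\begin{equation}\label{eq:Pi}
\Pi\text{ is the image of }\nu^*\text{ under }(\bs,k)\mapsto\max_{j\ne k}s_j^a.
\end{equation}
It is finite away from $0$, since $\max_{j\ne k}s_j\le1-s_k$. Let $\sigma(x)$ be the point of the path at distance $\int_0^{1+x}Y_t^a\,dt$ from the root, and associate with each atom its largest grafted subtree. Choose $y>0$ such that $E=\{Y_2\ge y\}$ has positive probability. Then L1 holds with $A=\max(2,y^{-a})$.

If $s_{K+1}=0$, then $s_1\ge1/K$ and $s_2\ge(1-s_1)/K$. Hence
\[
\int h^q\,\Pi(dh)\ge\int s_1s_2^{aq}\,\nu(d\bs)\ge K^{-1-aq}\int(1-s_1)^{aq}\,\nu(d\bs).
\]
If the last integral is infinite, then L2 holds and Theorem~\ref{th:lower} applies.
\end{proof}

\subsection{Stable trees}

\begin{theorem}\label{th:stable}
Let $\alpha\in(1,2]$. Almost surely $\dim_C\cT_\alpha=1$, and every quasisymmetric image of $\cT_\alpha$ has Hausdorff dimension strictly larger than $1$.
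\end{theorem}

\begin{proof}
Up to a constant factor, $\cT_\alpha$ is a fragmentation tree with $a=1-1/\alpha$ \cite{Bertoin,Miermont,HM}. Its measure $\nu^*$ has the following product form \cite{HPW}. The variable $y=1-s_k$ has intensity
\[
c\,y^{-1-a}(1-y)^{-1/\alpha}\,dy\qquad\text{on }(0,1),
\]
and the ranked sequence $(s_j/y)_{j\ne k}$ follows a probability law that does not depend on $y$. For $\alpha<2$ this is the Poisson--Dirichlet law with parameters $(1/\alpha,1/\alpha-1)$. For $\alpha=2$ the sequence has a single non-zero term.

By \eqref{eq:compare} we get $a_\nu=a$, so Theorem~\ref{th:frag}(i) gives the first assertion. Next, $\max_{j\ne k}s_j=yW$, where $W\in(0,1]$ is independent of $y$. The measure in \eqref{eq:Pi} therefore satisfies $\Pi([h,1))\asymp1/h$ as $h\to0$. Theorem~\ref{th:lower} with $q=1$ gives the second assertion.
\end{proof}

The mass $Q_t$ is typically of order $\Delta^\alpha$, where $\Delta$ is the width of the branchpoint. So the measure $\pi$ used above corresponds to a blow-up with exponent $\gamma=(\alpha-1)(1+\epsilon)$, just above the threshold in \cite{SSS}.

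\subsection{Looptrees and decorated stable trees}

Let $\alpha\in(1,2)$ and $\gamma\in(\alpha-1,1]$. Let $\cB$ be a random rooted compact geodesic space with a probability measure, which is not almost surely concentrated at the root. Assume that $\E[(\diam\cB)^P]<\infty$ for some $P>\alpha/\gamma$. Let $\cT_\alpha^{\mathrm{dec}}$ be the stable tree decorated by $\cB$ with distance exponent $\gamma$. When $\cB$ is a circle with its uniform measure and $\gamma=1$, this is the stable looptree of \cite{CK}.

By \cite[Section~6]{SSS}, $\cT_\alpha^{\mathrm{dec}}$ is the self-similar gluing of the following block. Take independent sequences $(V_k)\sim\GEM(\alpha-1,\alpha-1)$ and $(G_i)\sim\GEM(1/\alpha,1-1/\alpha)$, and let $D\in(0,\infty)$ be the $1/\alpha$-diversity of the second.
\begin{itemize}
\item Take independent copies $\cB_k$ of $\cB$, with distances multiplied by $(DV_k)^\gamma$. String them together in uniformly random order, each being entered at its root and left at a point sampled from its measure. The block $B$ is the completion of this chain, rooted at its beginning.
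\item Choose the gluing points independently, by selecting $k$ with probability $V_k$ and then sampling from the measure of $\cB_k$.
\item Take the ratios $h_i=G_i^{\gamma/\alpha}$.
\end{itemize}
It is also shown there that $\cT_\alpha^{\mathrm{dec}}$ is compact, that its diameter has a finite $P$-th moment, and that $\sum_iG_i^q$ has finite moments of all orders when $q>1/\alpha$.

\begin{theorem}\label{th:dec}
If $\dim_H\cB\le d_{\cB}$ almost surely, then almost surely
\[
\dim_C\cT_\alpha^{\mathrm{dec}}\le\max(1/\gamma,d_{\cB}).
\]
If $\cB$ is a circle of length one with its uniform measure, then almost surely $\dim_C\cT_\alpha^{\mathrm{dec}}=1/\gamma$, and this value is not attained. In particular, the stable looptree has conformal dimension one.
\end{theorem}

\begin{proof}
The block is geodesic. It is the union of the spaces $\cB_k$ and of one geodesic running through the chain, so U3 holds with $d_0=\max(1,d_{\cB})$. Almost surely no $\cB_k$ touches the root of the chain, so $b_i>0$. Condition U1 holds because $\sum_iG_i=1$ and $P\gamma/\alpha>1$. Condition U2 holds with $\kappa=0$ for every $p\in(1/\gamma,P]$. Theorem~\ref{th:upper} gives the upper bound.

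Now let $\cB$ be a circle. By \cite[Proposition~21]{PY}, the $G_i$ may be realized, up to their order, as follows. Run a subordinator with L\'evy measure $c\,x^{-1-1/\alpha}e^{-x}dx$ up to an independent gamma distributed time $\tau$, and divide its jumps by their sum $H$. The order is irrelevant, since the gluing points are conditionally independent and identically distributed.

Mark every jump with two independent uniform variables $(\xi,\xi')$ in $[0,1]$. Use $\xi$ to select the circle, with $\xi\le V_1$ selecting $\cB_1$. Use $\xi'$ as the position on that circle, measured from its root as a fraction of the circumference. Keep the jumps $x<1$ that occur before time $1$ and have $\xi\le1/2$ and $\xi'\in[1/4,1/2]$. The points $(4\xi'-1,x^{\gamma/\alpha})$ then form a Poisson process as in L1, and $\Pi$ has a density $\asymp h^{-1-1/\gamma}$ on $(0,1)$.

Let $E$ be the event that $\tau\ge1$, $V_1\ge1/2$, and $H$, $D$ and $|B|$ all lie in $[1/A',A']$. It has positive probability if $A'$ is large. On $E$, every kept jump gives a gluing point on the second quarter of $\cB_1$, with ratio $(x/H)^{\gamma/\alpha}$. Let $\sigma$ run through this quarter at constant speed. Then L1 holds for a suitable $A$. Condition L2 holds with $q=1/\gamma$, both when $\gamma<1$ and when $\gamma=1$. Theorem~\ref{th:lower} completes the proof.
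\end{proof}

Our results do not determine the conformal dimension of fragmentation trees with unbounded degrees and $a_\nu>a$. For general decorations they give only an upper bound. The lower bound requires gluing points spread along a rectifiable curve, which suggests the following test case.

\begin{question}
Suppose that the decorations are Brownian trees with their mass measure, which gives no weight to any arc. Is the conformal dimension of $\cT_\alpha^{\mathrm{dec}}$ equal to one?
\end{question}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{l:phi}]
Monotonicity in $s$ is clear. If $r>s\ge t$, then $m([t-r,t+r])\le(t+r)/2<r$. Hence
\begin{equation}\label{eq:vanish}
\log^+M(t,s)=0\qquad\text{for }s\ge t,
\end{equation}
and $\Phi(t,s)=0$ for $s\ge2Lt$.

(i) Put $\epsilon=|t-t'|+|s-s'|$. If $r>s$, then $r+\epsilon>s'$, and $[t-r,t+r]$ is contained in $[t'-r-\epsilon,t'+r+\epsilon]$. So $M(t,s)\le(1+\epsilon/s)M(t',s')$. By symmetry, this bounds the variation of the first term of $\Phi$. The second term is non-constant only where $t/s\le1/L$, and there both of its partial derivatives are at most $2\theta L/s$ in absolute value.

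(ii) Integrating (i) gives $\Phi(T,s)-\Phi(T,s')\le C\log(s'/s)$ for $s'\ge s>0$. Since $\Phi(T,\cdot)$ vanishes beyond $2LT$, the integrand is at most $C\log^+\min(2LT/s,1+r/s)$. This bound is non-increasing in $s$, so we may take $I=[0,r]$. The integral is then at most
\[
C\int_0^r\log^+\frac{2\min(LT,r)}{s}\,ds\le2C\min(LT,r).
\]

(iii) Put $\ell=\min(T,r)$, so that $I$ has length at most $\ell$. The second term of $\Phi$ contributes at most $\theta\ell$. For $t\in I$ we have $\log^+M(t,r)=\log^+M(t,\ell)$: either $\ell=r$, or both sides vanish by \eqref{eq:vanish}.

Let $m'$ be the restriction of $m$ to the closed $\ell$-neighbourhood of $I$, let $w$ be its total mass, and put $M'(t)=\sup_{r'>0}m'([t-r',t+r'])/r'$. For $t\in I$,
\[
M(t,0)\le\max\big(M(t,\ell),M'(t)\big)\qquad\text{and}\qquad w\le m([t-2\ell,t+2\ell])\le2\ell\,M(t,\ell).
\]
If $w=0$, the first term of $\Phi$ contributes nothing. Otherwise,
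\[
\log^+M(t,0)-\log^+M(t,\ell)\le\log^+\frac{2\ell M'(t)}{w}.
\]
By the Hardy--Littlewood maximal inequality, the set $\{M'>y\}$ has Lebesgue measure at most $Cw/y$. The integral of the right-hand side over $I$ is therefore at most $\int_0^\infty2C\ell e^{-y}\,dy=2C\ell$.
\end{proof}

\end{document}
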